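\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[all,cmtip]{xy}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\mf}{\mathfrak}
\newcommand{\F}{{\mathscr F}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{center}
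{\LARGE\bf Cochain twists and triangular quasi-Hopf}\\[3mm]
{\LARGE\bf structures for contracted quantum groups}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Young and Zegers showed that the $\kappa$-contraction of a quantized universal enveloping algebra (QUEA) along a symmetric decomposition $\g=\h\oplus\p$ is a cochain twist of the undeformed envelope, under a restriction hypothesis on polynomial invariants. We prove this for every symmetric decomposition of a semisimple Lie algebra. For contractions along an arbitrary subalgebra, we show that the twist exists if and only if the contracted Lie bialgebra is coboundary. In the symmetric case we also prove that all QUEAs of $\h\ltimes\p$, contractions or not, admit triangular quasi-Hopf structures if and only if $\h$ is semisimple. In particular, $\kappa$-Poincar\'e is a cochain twist of the undeformed Poincar\'e algebra in every dimension $n\geq2$.
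\end{abstract}

\section{Introduction}

By the work of Drinfel'd \cite{Drinfeld}, a quantized universal enveloping algebra (QUEA) of a semisimple Lie algebra $\g$ differs from the undeformed envelope $\U\g[[h]]$ only by a change of generators and a conjugation of the coproduct. The conjugating element need not satisfy the 2-cocycle condition, and is called a \emph{cochain twist}. It transports the trivial triangular structure of $\U\g[[h]]$ to a triangular quasi-Hopf structure on the QUEA, whose modules thereby form a symmetric monoidal category. For deformations of the Poincar\'e algebra such a structure allows identical particles to be exchanged covariantly \cite{YZ1}. But the Poincar\'e algebra is not semisimple, and the Whitehead lemmas used in the proof are not available.

Young and Zegers \cite{YZ} approached this problem through contractions. A symmetric decomposition $\g=\h\oplus\p$ gives the In\"on\"u-Wigner contraction $\g_0=\h\ltimes\p$. Suitable QUEAs of $\g$ have a limit $\U_\kappa(\g_0)$, their \emph{$\kappa$-contraction}, when $h$ is rescaled together with $\p$. The main theorem of \cite{YZ} supplies the lower arrow in the diagram
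$$\xymatrixcolsep{6pc}\xymatrix{
(\U\g[[h]],\Delta_0)\ar[r]^{\text{twist}}\ar[d]_{\text{contraction}} & (\U_h\g,\Delta_h)\ar[d]^{\kappa\text{-contraction}}\\
(\U\g_0[[1/\kappa]],\Delta_0)\ar@{-->}[r]^{\text{twist}} & (\U_\kappa(\g_0),\Delta_\kappa)}$$
as a limit of the upper one. It assumes the \emph{restriction property}, namely that every $\h$-invariant polynomial on $\p\oplus\p$ extends to a $\g$-invariant polynomial on $\g\oplus\g$. They check this for the diagonal pairs and the families AI$_{n>2}$, AII$_n$ and BDI$_{n>2,1}$. The property fails whenever $\h$ has a non-zero centre. They apply the theorem to $\kappa$-Poincar\'e in dimensions 3 and 4, and leave the other dimensions and the case $\g=\mf{sl}(2)$ as expectations.

We remove the restriction property, and then determine how far the remaining hypotheses can be removed. There are two main results.
\begin{itemize}
\item \emph{Contractions} (theorem \ref{thmA}). Let $\h$ be any subalgebra of a semisimple $\g$. A $\kappa$-contraction is a cochain twist of $\U\g_0[[1/\kappa]]$ if and only if its Lie bialgebra is coboundary. For symmetric decompositions this is always so. Semisimplicity of $\g$ is needed only to provide the upper arrow.
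\item \emph{Arbitrary deformations} (theorem \ref{thmB}). Let $\g=\h\oplus\p$ be a symmetric decomposition of a semisimple $\g$. If $\h$ is semisimple, then every QUEA of $\g_0$ admits a triangular quasi-Hopf structure, and every one that respects dimensional analysis is a cochain twist of $\U\g_0[[1/\kappa]]$. If $\h$ is not semisimple, both statements are false.
\end{itemize}
The expectations of \cite{YZ} just mentioned follow. The lower arrow cannot always be a limit of the upper one, and proposition \ref{contractibletwist} says exactly when the twist can be contracted. Our method is to move all obstructions from the infinite-dimensional module $\U\g\otimes\U\g$ to $\wedge^2\g$. There they vanish beyond second order for reasons of degree, and no invariant theory is required.\footnote{No result of \cite{YZ} is used below. Lemma 3.1 of its first arXiv version, on which the refined Whitehead lemma there rests, does not hold as stated. For $\mf{so}(4)\supset\mf{so}(3)$ the Casimir $\epsilon_{ijk}M_{ij}P_k$ satisfies its hypotheses, while its conclusion would require a non-zero $\g$-invariant element of $\h\oplus\h$. Proposition \ref{contractibletwist} recovers the contractible twist asserted there.}

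The order-by-order use of the cohomology of the coalgebra $\U\g$ is due to Drinfel'd \cite[\S\S2--3]{Drinfeld}; see also \cite{SS}. Enriquez and Halbout \cite{EH} proved that every coboundary Lie bialgebra has \emph{some} coboundary quantization. We are concerned with a \emph{given} QUEA, for which being coboundary at first order is not enough in general, by theorem \ref{thmB}(b). Contractions of Lie bialgebras and of their $r$-matrices were studied in \cite{BGHOS}. The vanishing theorem behind theorem \ref{thmB} extends that of Zakrzewski \cite{Zakrzewski} for $\mf{iso}(p,q)$. Finally, Borowiec, Lukierski and Pacho{\l} \cite{BLP} found that no cochain twist yields $\kappa$-Poincar\'e, in dimensions 2 and 4, for one particular identification with the undeformed algebra. They left other identifications open. Our results show that a suitable one always exists.

Sections \ref{secLie} and \ref{secQUEA} set up contractions of Lie algebras and of QUEAs. Section \ref{secCoh} collects the cohomological input, one proof being deferred to the appendix. The rigidity theorems are in section \ref{secRig}, the main results in section \ref{secMain} and the examples in section \ref{secEx}.

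The ground field $\K$ has characteristic zero, and Lie algebras over $\K$ are finite-dimensional.

\section{Decompositions and contractions of Lie algebras}
\label{secLie}

Let $\h$ be a subalgebra of a Lie algebra $\g$ and let $\p$ be a linear complement. We give $\h$ \emph{degree} 0 and $\p$ degree 1. This grades tensor and symmetric powers of $\g$. A multilinear map has degree $k$ if it raises the total degree by $k$.

Since $\h$ is a subalgebra, the bracket of $\g$ has components of degrees $0$, $-1$ and $-2$ only. The component of degree $0$ is itself a Lie bracket. It defines the In\"on\"u-Wigner contraction
\[ \g_0=\h\ltimes\p , \]
in which $\p\cong\g/\h$ is an abelian ideal.

\begin{definition}
The decomposition $\g=\h\oplus\p$ is \emph{symmetric} if $[\h,\p]\subseteq\p$ and $[\p,\p]\subseteq\h$, that is, if the bracket has no component of degree $-1$.
\end{definition}

For a symmetric decomposition of a semisimple $\g$, the spaces $\h$ and $\p$ are orthogonal for the Killing form, and $\h$ is reductive in $\g$ \cite[\S1.13]{Dixmier}. In particular, tensor powers of $\g$ are completely reducible $\h$-modules, and $\h$ is semisimple exactly when its centre is zero.

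\section{Contractible and homogeneous QUEAs}
\label{secQUEA}

\subsection{QUEAs and cochain twists}

Let $\fa$ be a Lie algebra. We identify $\U\fa$ with the symmetric algebra $S(\fa)$ by symmetrization. This respects the undeformed coproduct $\Delta_0$ and the adjoint action, which we write $x\act{}$ on all tensor powers. We regard $\wedge^m\fa$ as the space of skew tensors, with $x\wedge y=x\otimes y-y\otimes x$.

A \emph{QUEA of $\fa$} is a topologically free Hopf algebra $(A,\Delta,\epsilon)$ over $\K[[h]]$ with $A/hA=\U\fa$ as Hopf algebras. Tensor products and envelopes over $\K[[h]]$ are $h$-adically completed. The \emph{cobracket} $\delta:\fa\to\wedge^2\fa$ is induced by $h^{-1}(\Delta-\Delta^{\op})$. The Lie bialgebra $(\fa,\delta)$ is \emph{coboundary} if $\delta(x)=x\act r$ for some $r\in\wedge^2\fa$.

A \emph{twist} is an element $\F\in1+h(\ker\epsilon)^{\otimes2}$. We set
\[
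\Delta_\F=\F\Delta(\cdot)\F^{-1},\qquad
\Phi_\F=\F_{23}\,(\id\otimes\Delta)(\F)\,(\Delta\otimes\id)(\F^{-1})\,\F_{12}^{-1}.
\]
Then $\Phi_\F\in1+h(\ker\epsilon)^{\otimes3}$ and, for $a\in A$,
\begin{equation}\label{qcoass}
(\id\otimes\Delta_\F)\Delta_\F(a)\;\Phi_\F=\Phi_\F\;(\Delta_\F\otimes\id)\Delta_\F(a).
\end{equation}

\begin{definition}\label{deftwist}
Let $\fa_h$ be $\fa[[h]]$ with a Lie bracket deforming that of $\fa$. We say that $A$ is a \emph{cochain twist of $\U(\fa_h)$} if there are a twist $\F$ and an algebra isomorphism $\phi:\U(\fa_h)\to A$, equal to the identity modulo $h$, such that $\Delta_\F\circ\phi=(\phi\otimes\phi)\circ\Delta_0$.
\end{definition}

In this case $A$ is isomorphic as a bialgebra, hence as a Hopf algebra, to $\U(\fa_h)$ with its coproduct conjugated by $(\phi\otimes\phi)^{-1}(\F^{-1})$. Twisting preserves the axioms of a triangular quasi-Hopf algebra \cite{Drinfeld}. So the trivial structure on $\U(\fa_h)$ gives a triangular quasi-Hopf structure with underlying algebra $A$, coproduct $\Delta$ and $R$-matrix $\F_{21}^{-1}\F$.

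\subsection{Contractibility}

Let $\g=\h\oplus\p$ be as in section \ref{secLie}. Both $\U\g$ and $\U\g_0$ are identified with the graded space $S=S(\g)$. The product of $\U\g$ has components of degree at most 0, and the component of degree 0 is the product of $\U\g_0$.

\begin{definition}
A $\K[[h]]$-linear map $\psi=\sum_nh^n\psi_n:S^{\otimes k}[[h]]\to S^{\otimes l}[[h]]$ is \emph{contractible} if every $\psi_n$ has components of degree at most $n$, and \emph{homogeneous} if every $\psi_n$ has degree $n$. The \emph{symbol} of a contractible map is obtained by keeping the component of degree $n$ of each $\psi_n$.
\end{definition}

The same words apply to elements ($k=0$) and to maps defined on $\g$. Both classes are closed under sums, compositions, tensor products, $h$-adic limits and inversion of maps congruent to the identity. Taking symbols respects these operations.

\begin{definition}
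A QUEA of $\g$ realized on $S[[h]]$ is \emph{contractible} if its structure maps are. A QUEA of $\g_0$ realized on $S[[h]]$ is \emph{homogeneous} if its structure maps are. The \emph{$\kappa$-contraction} $A_\kappa$ of a contractible QUEA $A$ is the homogeneous QUEA of $\g_0$ whose structure maps are the symbols of those of $A$, with $h$ renamed $1/\kappa$.
\end{definition}

For symmetric decompositions, contractibility and $\kappa$-contraction are the notions of \cite{YZ}. Indeed, rescaling $\p$ by $t$ and setting $h=t/\kappa$ gives the component of degree $k$ of $\psi_n$ the factor $t^{n-k}\kappa^{-n}$. So the limit $t\to0$ exists exactly when $\psi$ is contractible, and it is then the symbol. The unit is contractible as soon as the product is, since it is the preimage of $1\in S$ under left multiplication by $1\in S$. Homogeneity is dimensional analysis, with $\kappa$ carrying the dimension of $\p$.

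\section{On the cohomology of coalgebras and Lie algebras}
\label{secCoh}

\subsection{The co-Hochschild complex}

Let $S^+(\fa)$ be the augmentation ideal and $C^m=S^+(\fa)^{\otimes m}$ for $m\geq1$, with $C^0=0$. Put $\bar\Delta u=\Delta_0u-u\otimes1-1\otimes u$ and
\[
\partial=\sum_{i=1}^m(-1)^i\,\id^{\otimes(i-1)}\otimes\bar\Delta\otimes\id^{\otimes(m-i)}:C^m\to C^{m+1}.
\]
Thus $\partial=-\bar\Delta$ on $C^1$, with kernel $\fa$, and for $g\in C^2$ we have
\[ \partial g=g_{23}+(\id\otimes\Delta_0)g-(\Delta_0\otimes\id)g-g_{12}. \]
Let $\pi:S(\fa)^{\otimes m}\to\wedge^m\fa$ be the projection onto $\fa^{\otimes m}$ followed by the antisymmetrizing projector. Then $\pi\partial=0=\partial\pi$. It is classical that in $C^m$ one has $\ker\partial=\partial C^{m-1}\oplus\wedge^m\fa$; see \cite[\S2]{Drinfeld} or \cite[Ch.~XVIII]{Kassel}. Both $\partial$ and $\pi$ commute with the action of $\mf{gl}(\fa)$ by derivations.

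\begin{lemma}\label{homotopy}
There are maps $Q:C^m\to C^{m-1}$, commuting with $\mf{gl}(\fa)$, such that
\[ \partial Q+Q\partial=\id-\pi,\qquad Q\partial Q=Q. \]
For any decomposition $\fa=\h\oplus\p$, the maps $\partial$, $\pi$ and $Q$ have degree $0$.
\end{lemma}

\begin{proof}
Each $C^m$ is a direct sum of submodules of tensor powers of $\fa$, so it is a completely reducible $\mf{gl}(\fa)$-module. Choose a submodule $L^m$ with $C^m\cap\ker\pi=\partial C^{m-1}\oplus L^m$. Then $\partial:L^{m-1}\to\partial C^{m-1}$ is bijective. Let $Q$ be its inverse on $\partial C^{m-1}$ and zero on $L^m\oplus\wedge^m\fa$. Both identities hold on each summand. The last assertion follows because the degree is measured by the action of an element of $\mf{gl}(\fa)$, the projector onto $\p$.
\end{proof}

\subsection{The Chevalley-Eilenberg cohomology of $\g_0$}

We write $d$ for the Chevalley-Eilenberg differential. On 0-cochains and 1-cochains,
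\[ du(x)=x\act u,\qquad df(x,y)=x\act f(y)-y\act f(x)-f([x,y]). \]
It commutes with $\partial$, $\pi$ and $Q$. For $\g_0$ it has degree 0, so a coboundary of degree $k$ has a primitive of degree $k$. Recall Whitehead's lemmas: $H^1$ and $H^2$ of a semisimple Lie algebra vanish for finite-dimensional coefficients.

Let $\mathcal K$ be the space of $\h$-equivariant skew maps $\Omega:\p\times\p\to\h$ such that the cyclic sum of $[\Omega(x,y),z]$ vanishes. Extended by zero, they are 2-cocycles of $\g_0$ of degree $-2$. For $\Omega\in h\mathcal K[[h]]$, let $\g_\Omega$ be $\g_0[[h]]$ with the bracket of $x,y\in\p$ replaced by $\Omega(x,y)$. The conditions defining $\mathcal K$ give the Jacobi identity for $\g_\Omega$.

\begin{proposition}\label{vanishing}
Let $\g=\h\oplus\p$ be a symmetric decomposition with $\g$ and $\h$ semisimple.
\begin{enumerate}
\item[(a)] $H^1(\g_0,\wedge^2\g_0)=0$.
\item[(b)] Every class in $H^2(\g_0,\g_0)$ is represented by an element of $\mathcal K$. Every element of $\mathcal K$ has the form $\Omega(x,y)=[Tx,y]$, where $T\in\End_\h(\p)$ and the bracket is that of $\g$.
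\end{enumerate}
\end{proposition}

The proof is in the appendix and does not use the classification of symmetric pairs. If $\p$ is absolutely irreducible, $T$ is a scalar. Then $\g_\Omega$ is the family that contracts $\g$ to $\g_0$, with a power series in $h$ as its curvature parameter.

\section{Rigidity theorems}
\label{secRig}

\subsection{Frames and their obstructions}

Let $A$ be a QUEA of a Lie algebra $\fa$. A \emph{lift} is a linear map $j:\fa\to\ker\epsilon$ that reduces modulo $h$ to the inclusion $\fa\subset\U\fa$. By the Poincar\'e-Birkhoff-Witt theorem, symmetrized products of the $jx$ give a $\K[[h]]$-linear isomorphism $S(\fa)[[h]]\to A$, which takes $S^+(\fa)[[h]]$ onto $\ker\epsilon$. We call this the system of \emph{coordinates} of $j$. Expansions in $h$, and the operators $\partial$, $\pi$ and $Q$, always refer to these coordinates.

\begin{definition}
A \emph{frame} is a pair $(j,\F)$ consisting of a lift and a twist. For $x,y\in\fa$ we put
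\begin{align*}
\xi(x)&=\Delta_\F(jx)-jx\otimes1-1\otimes jx=\sum_{k\geq1}h^k\xi_k(x),\\
\beta(x,y)&=[jx,jy]-j[x,y]=\sum_{k\geq1}h^k\beta_k(x,y),
\end{align*}
with $\xi_k(x)\in C^2$ and $\beta_k(x,y)\in C^1$. The frame has \emph{order $n$} if $\xi\equiv0$ and $Q(\Phi_\F-1)\equiv0$ modulo $h^n$. Its \emph{obstruction} at that order is $c=\pi\xi_n:\fa\to\wedge^2\fa$.
\end{definition}

Every frame has order 1, and for $\F=1$ the obstruction is $\delta/2$. If $A$ is contractible, then $jx=x-\epsilon(x)1$ and $\F=1$ form a contractible frame. For any contractible frame, the coordinate map and its inverse are contractible, and so are $\xi$, $\beta$ and $\Phi_\F$. The same holds in the homogeneous case.

Given $\gamma:\fa\to C^1$ and $g\in C^2$, a \emph{change at order $n\geq1$} replaces a frame by $j'=j+h^n\gamma$ and $\F'=(1+h^ng)\F$. Direct expansion gives, modulo $h^{n+1}$,
\begin{equation}\label{change}
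\xi'\equiv\xi-h^n(\partial\gamma+dg),\qquad
\beta'\equiv\beta+h^nd\gamma,\qquad
\Phi_{\F'}\equiv\Phi_\F+h^n\partial g .
\end{equation}
Either system of coordinates may be used here, since the two agree modulo $h^n$ and $\xi$, $\beta$ and $\Phi_\F-1$ are divisible by $h$.

\begin{lemma}\label{step}
Let $(j,\F)$ be a frame of order $n$ with obstruction $c$.
\begin{enumerate}
\item[(a)] For $k<n$, $\beta_k$ takes values in $\fa$. Moreover $d\xi_n=-\partial\beta_n$ and $dc=0$.
\item[(b)] A change at order $n$ achieves $\xi_n=c$ and $Q(\Phi_\F-1)\equiv0$ modulo $h^{n+1}$. If $\F=1$, only $j$ is changed.
\item[(c)] If $c=dr$ with $r\in\wedge^2\fa$, the further change $\gamma=0$, $g=r$ gives a frame of order $n+1$.
\end{enumerate}
If $A$ and the frame are contractible (respectively homogeneous), so is the frame in (b). So is the frame in (c), provided $r$ has degree at most $n$ (respectively exactly $n$).
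\end{lemma}

\begin{proof}
(a) Let $z=[jx,jy]$. Since $\Delta_\F$ is an algebra homomorphism,
\[
\Delta_\F z-z\otimes1-1\otimes z\equiv h^n\bigl(x\act\xi_n(y)-y\act\xi_n(x)\bigr)\mod h^{n+1}.
\]
Modulo $h^n$ the $jx$ are primitive, so $\Delta_\F\equiv\Delta_0$ in coordinates. Hence $\beta_k(x,y)$ is primitive for $k<n$, and lies in $\fa$. The left side is therefore $h^n\bigl(\xi_n([x,y])+\bar\Delta\beta_n(x,y)\bigr)$ modulo $h^{n+1}$. This gives $d\xi_n=-\partial\beta_n$, and applying $\pi$ gives $dc=0$.

(b) Let $\rho(x)=\ad x+\sum_{k<n}h^k\beta_k(x,\cdot)$, an element of $\mf{gl}(\fa)[h]$. The derivation $[jx,\cdot\,]$ of $A$ agrees with $\rho(x)$ on generators modulo $h^n$, hence on their symmetrized products. Consequently
\begin{equation}\label{rho}
\Bigl[\,\sum_{i=1}^m(jx)_i\,,\,u\Bigr]\equiv\rho(x)u\mod h^{n+1}\qquad\text{for }u\in hA^{\otimes m},
\end{equation}
where the subscript $i$ indicates the tensor factor. Put $D=(\Delta_\F\otimes\id)\Delta_\F(jx)$ and $D'=(\id\otimes\Delta_\F)\Delta_\F(jx)$. Then $D\equiv\sum_i(jx)_i$ modulo $h^n$, and $D'-D\equiv h^n\partial\xi_n(x)$ modulo $h^{n+1}$. Equation (\ref{qcoass}) reads $(D'-D)\Phi_\F=-[D,\Phi_\F-1]$, so
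\[ h^n\partial\xi_n(x)\equiv-\rho(x)(\Phi_\F-1)\mod h^{n+1}. \]
Write $Q(\Phi_\F-1)\equiv h^nf$ modulo $h^{n+1}$, with $f\in QC^3$. As $Q$ commutes with $\rho(x)$, we obtain $Q\partial\xi_n=-df$. Lemma \ref{homotopy} now gives
\[ \xi_n=c+\partial Q\xi_n-df . \]
Take $\gamma=Q\xi_n$ and $g=-f$. By (\ref{change}), $\xi'_n=c$ and $Q(\Phi_{\F'}-1)\equiv h^n(f-Q\partial f)=0$ modulo $h^{n+1}$. If $\F=1$, then $\Phi_\F=1$ and $f=0$.

(c) This follows from (\ref{change}) and $\partial r=0$.

The final assertions hold because $Q$ has degree 0, so that $\gamma$ and $f$ have degree at most $n$ (respectively exactly $n$).
\end{proof}

Suppose that the lemma can be applied at every order. The frames then converge $h$-adically to a frame with $\xi=0$. By (a), the commutator of $A$ induces on $\fa[[h]]$ the Lie bracket $[\,,]+\beta$, which defines a deformation $\fa_h$. The homomorphism $\U(\fa_h)\to A$ extending $j$ is the identity modulo $h$, hence bijective. So $A$ is a cochain twist of $\U(\fa_h)$.

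\subsection{Triangular quasi-Hopf structures}

The next statement is close to results of \cite[\S3]{Drinfeld}, where further axioms are imposed on $\R$.

\begin{proposition}\label{general}
For a QUEA $A$ of a Lie algebra $\fa$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is a cochain twist of $\U(\fa_h)$ for some deformation $\fa_h$;
\item[(ii)] $A$ admits a triangular quasi-Hopf structure;
\item[(iii)] $A$ admits a quasi-triangular quasi-Hopf structure;
\item[(iv)] $\Delta^{\op}=\R\Delta(\cdot)\R^{-1}$ for some invertible $\R\in A\otimes A$.
\end{enumerate}
They imply that $\delta$ is a coboundary, and they hold whenever $H^1(\fa,\wedge^2\fa)=0$.
\end{proposition}

\begin{proof}
We have seen that (i) implies (ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) by definition. If $H^1(\fa,\wedge^2\fa)=0$, lemma \ref{step} applies at every order and gives (i).

Assume (iv). The units of $\U\fa\otimes\U\fa$ are scalars, so we may take $\R\equiv1$ modulo $h$. For any frame, $\R_\F=\F_{21}\R\F^{-1}$ conjugates $\Delta_\F$ into $\Delta_\F^{\op}$. Starting from $\F=1$, we construct frames of order $n$ with $\pi\R_\F\equiv0$ modulo $h^n$. Given one, apply lemma \ref{step}(b), and then write $\pi\R_\F\equiv2h^nr$ modulo $h^{n+1}$. We have
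\[ (\Delta_\F-\Delta_\F^{\op})(jx)\,\R_\F=[\Delta_\F(jx),\R_\F-1]. \]
By (\ref{rho}), this gives $2h^nc(x)\equiv\rho(x)(\R_\F-1)$ modulo $h^{n+1}$. Applying $\pi$ yields $c=dr$. The change in lemma \ref{step}(c) adds $h^n(r_{21}-r)=-2h^nr$ to $\R_\F$ modulo $h^{n+1}$, which completes the induction and proves (i). The step $n=1$ shows that $\delta$ is a coboundary.
\end{proof}

By Whitehead's lemmas, this recovers the fact that every QUEA of a semisimple $\g$ is a cochain twist of $\U\g[[h]]$.

\subsection{Reduction to second order}

Call a lift $j$ \emph{adapted} if the frame $(j,1)$ has $\xi_1=\delta/2$ and $\beta_1=0$. For such a lift, $\xi_2$ will refer to the frame $(j,1)$.

\begin{lemma}\label{adapted}
Every QUEA of $\fa$ has a lift $j$ for which the frame $(j,1)$ has $\xi_1=\delta/2$ and $\beta_1\in Z^2(\fa,\fa)$. If $\beta_1$ is exact, there is an adapted lift. For a contractible or homogeneous QUEA, these lifts can be chosen with the same property.
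\end{lemma}

\begin{proof}
Lemma \ref{step}(b) achieves $\xi_1=\delta/2$. By part (a), $\partial\beta_1=-d\xi_1=0$, so $\beta_1$ takes values in $\fa$. It is a cocycle by the Jacobi identity at order $h$. If $\beta_1=d\gamma$ with $\gamma\in\End\fa$, then $j-h\gamma$ is adapted, by (\ref{change}). Every element of $\End\fa$ has degree at most 1, and in the homogeneous case $\gamma$ can be taken of degree 1.
\end{proof}

An adapted lift is a Lie homomorphism modulo $h^2$. In its coordinates the product of $A$ is therefore that of $\U\fa$ modulo $h^2$. Hence, for $u=hu_1+h^2u_2+\cdots\in A\otimes A$, we have modulo $h^3$
\begin{equation}\label{conj}
\begin{split}
e^u\Delta(jx)e^{-u}\equiv{}&\Delta_0x+h\bigl(\xi_1(x)-du_1(x)\bigr)\\
&+h^2\Bigl(\xi_2(x)-du_2(x)+\bigl[u_1,\xi_1(x)-\tfrac12du_1(x)\bigr]\Bigr).
\end{split}
\end{equation}

\begin{proposition}\label{twoorders}
Let $A$ be a homogeneous QUEA of $\g_0=\h\ltimes\p$ with a homogeneous adapted lift $j$, and suppose that $\delta$ is a coboundary. Then $\pi\xi_2\in Z^1(\g_0,\wedge^2\g_0)$. If this cocycle is exact, $A$ is a cochain twist of $\U\g_0[[h]]$, with $\F$ and $\phi$ homogeneous.
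\end{proposition}

\begin{proof}
Write $\xi_1=dr$ with $r\in\wedge^2\g_0$ of degree 1. By (\ref{change}), the homogeneous frame $(j,e^{hr})$ has order 2. By (\ref{conj}), its obstruction is
\[ x\mapsto\pi\xi_2(x)+\tfrac12\pi[r,\xi_1(x)]. \]
Both $r$ and $\xi_1(x)$ change sign under the flip of tensor factors. Their commutator is thus flip-invariant and is killed by $\pi$. So the obstruction is $\pi\xi_2$, which is a cocycle by lemma \ref{step}(a).

If it is exact, lemma \ref{step} gives a homogeneous frame of order 3. For $n\geq3$, the obstruction of a homogeneous frame of order $n$ is a map $\g_0\to\wedge^2\g_0$ of degree $n$. It vanishes, since $\wedge^2\g_0$ has degrees at most 2. We thus reach a homogeneous frame with $\xi=0$. Its lift agrees with $j$ modulo $h^2$, so $\beta_1=0$. For $n\geq2$, $\beta_n$ is a map $\wedge^2\g_0\to\g_0$ of degree $n$, and vanishes too. The bracket is therefore undeformed.
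\end{proof}

\subsection{Contractible twists}

Let $A$ be a contractible QUEA of $\g$ with $\delta=dr$. Decompose $r=r^{(0)}+r^{(1)}+r^{(2)}$ and $d=d^{(0)}+d^{(-1)}+d^{(-2)}$ by degree, so that $d^{(0)}$ is the differential of $\g_0$. The cobracket $\delta$ has degree at most 1, and its component of degree 1 is the cobracket $\delta_\kappa$ of $A_\kappa$. Therefore
\begin{equation}\label{deltakappa}
r^{(2)}\in\bigl(\wedge^2(\g/\h)\bigr)^\h,\qquad\delta_\kappa=d^{(0)}r^{(1)}+d^{(-1)}r^{(2)} .
\end{equation}
If $\g$ is semisimple, $r$ exists and is unique, since $H^1(\g,\wedge^2\g)=0$ and $(\wedge^2\g)^\g=0$.

\begin{proposition}\label{contractibletwist}
A contractible QUEA of a semisimple $\g$ is a cochain twist of $\U\g[[h]]$ with $\F$ contractible if and only if $r^{(2)}=0$. In that case $\phi$ can be chosen contractible as well.
\end{proposition}

\begin{proof}
If $\F=1+hf+\cdots$ is as in definition \ref{deftwist}, then $\delta=2\,d\pi f$, so $r=2\pi f$. For contractible $\F$ this has degree at most 1.

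Conversely, let $r^{(2)}=0$ and start from a contractible frame with $\F=1$. The first obstruction is $dr/2$, with $r$ of degree at most 1. Each later obstruction is exact by Whitehead's lemma, and its primitive has degree at most $2\leq n$. Lemma \ref{step} gives a contractible frame with $\xi=0$. Since $H^2(\g,\g)=0$, the deformed bracket is trivialized by an element of $\id+h\End(\g)[[h]]$, and all such elements are contractible.
\end{proof}

Invariant bilinear forms on a semisimple $\g$ are symmetric, so the restriction property forces $(\wedge^2\p)^\h=0$. By (\ref{deltakappa}), this one consequence of the property already gives the contractible twist of \cite{YZ}.

\section{Twists of $\kappa$-contractions and other deformations}
\label{secMain}

The first main theorem makes no assumption on $r^{(2)}$. Its point is that the second-order obstruction of a contraction always vanishes.

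\begin{theorem}\label{thmA}
Let $\h$ be any subalgebra of a Lie algebra $\g$, and let $A$ be a contractible QUEA of $\g$. Assume that $\g$ is semisimple or, more generally, that $A$ is a cochain twist of $\U\g[[h]]$. The following are equivalent for the $\kappa$-contraction $A_\kappa$:
\begin{enumerate}
\item[(i)] $A_\kappa$ is a cochain twist of $\U\g_0[[1/\kappa]]$, with $\F$ and $\phi$ homogeneous;
\item[(ii)] $A_\kappa$ admits a triangular quasi-Hopf structure;
\item[(iii)] $A_\kappa$ admits a quasi-triangular quasi-Hopf structure;
\item[(iv)] the Lie bialgebra $(\g_0,\delta_\kappa)$ is coboundary.
\end{enumerate}
They hold for every symmetric decomposition $\g=\h\oplus\p$. They also hold whenever $\wedge^2(\g/\h)$ has no non-zero $\h$-invariants.
\end{theorem}

\begin{proof}
Proposition \ref{general} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). To prove (iv)$\Rightarrow$(i), we first work in $A$. Let $\phi'$ and $\F'$ exhibit $A$ as a cochain twist of $\U\g[[h]]$. They need not be contractible.

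Take a contractible lift as in the first sentence of lemma \ref{adapted}. Modulo $h^2$ it equals $\phi'|_\g+h\gamma$ for some $\gamma:\g\to C^1$. As $\phi'|_\g$ is a Lie homomorphism, (\ref{change}) gives $\beta_1=d\gamma$. Hence $\beta_1=\pi\beta_1=d\pi\gamma$ is exact, and $A$ has a contractible adapted lift $j$.

Let $u=\log\bigl((\F'_{21})^{-1}\F'\bigr)$, so that $e^u\Delta(jx)e^{-u}=\Delta^{\op}(jx)$. At order $h$, (\ref{conj}) gives $du_1=2\xi_1$. The commutator in (\ref{conj}) therefore vanishes, and at order $h^2$ we find $\xi_2-\xi_2^{\op}=du_2$. Applying $\pi$ to both equations,
\begin{equation}\label{parent}
\delta=dr,\qquad\pi\xi_2=ds,\qquad\text{where }r=\pi u_1,\quad s=\tfrac12\pi u_2 .
\end{equation}

The symbol of $j$ is a homogeneous lift for $A_\kappa$. Since symbols respect compositions, its coefficients $\xi_n$ and $\beta_n$ are the components of degree $n$ of those of $j$. In particular it is adapted, and its $\pi\xi_2$ is the component of degree 2 of $ds$. Now $s\in\wedge^2\g$ has degree at most 2 and $d$ has degree at most 0. So this component is $d^{(0)}s^{(2)}$, a coboundary of $\g_0$. Under (iv), proposition \ref{twoorders} gives (i).

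Finally, (\ref{deltakappa}) applies by (\ref{parent}). For a symmetric decomposition $d^{(-1)}=0$. If $\wedge^2(\g/\h)$ has no invariants, $r^{(2)}=0$. In both cases $\delta_\kappa=d^{(0)}r^{(1)}$, and (iv) holds.
\end{proof}

The second main theorem concerns QUEAs of $\g_0$ that are not given as contractions.

\begin{theorem}\label{thmB}
Let $\g=\h\oplus\p$ be a symmetric decomposition of a semisimple Lie algebra.
\begin{enumerate}
\item[(a)] Suppose that $\h$ is semisimple. Then every QUEA of $\g_0$ is a cochain twist of $\U(\g_\Omega)$ for some $\Omega\in h\mathcal K[[h]]$, and so admits a triangular quasi-Hopf structure. Every homogeneous QUEA of $\g_0$ is a cochain twist of $\U\g_0[[h]]$, with $\F$ and $\phi$ homogeneous.
\item[(b)] Suppose that $\h$ is not semisimple. Then $\g_0$ has a homogeneous QUEA, with $\delta=0$, that admits no quasi-triangular quasi-Hopf structure.
\end{enumerate}
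\end{theorem}

\begin{proof}
(a) By propositions \ref{vanishing}(a) and \ref{general}, the QUEA is a cochain twist of the envelope of some deformation of $\g_0$. Suppose that the deformed bracket agrees modulo $h^n$ with that of some $\g_\Omega$, as it does for $n=1$. Both satisfy the Jacobi identity, so their difference at order $h^n$ is a 2-cocycle of $\g_0$. By proposition \ref{vanishing}(b), a change of basis $\id+h^n\gamma$ moves it into $\mathcal K$, and it can then be absorbed into $\Omega$. These changes converge, which proves the first assertion.

By proposition \ref{vanishing}(b), $H^2(\g_0,\g_0)$ vanishes in degree 1. So a homogeneous QUEA has a homogeneous adapted lift, by lemma \ref{adapted}. Proposition \ref{twoorders} then applies, both cocycles being exact by proposition \ref{vanishing}(a).

(b) Let $Z\neq0$ be central in $\h$, and let $(e_i)$, $(e^i)$ be bases of $\p$ that are dual for the Killing form $(\,,)$. Set
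\[ \chi=(Z,\cdot\,),\qquad\omega=\sum_i[Z,e_i]\otimes e^i\in\wedge^2\p . \]
The form $\chi$ is non-zero on $\h$ and vanishes on $[\h,\h]\oplus\p$, hence on $[\g_0,\g_0]$. The tensor $\omega$ is $\g_0$-invariant, and is non-zero because $\g$ has no centre. Therefore
\[ \Delta x=x\otimes1+1\otimes x+h^2\chi(x)\,\omega\qquad(x\in\g_0) \]
extends to an algebra homomorphism on $\U\g_0[[h]]$. Elements of $\p$ remain primitive, so both iterated coproducts of $x$ equal $\sum_ix_i+h^2\chi(x)(\omega_{12}+\omega_{13}+\omega_{23})$. With the undeformed counit and antipode, we obtain a homogeneous QUEA with $\delta=0$.

Suppose that $\Delta^{\op}(x)\R=\R\Delta(x)$ with $\R$ invertible, normalized as $\R=1+h\R_1+h^2\R_2+\cdots$. At order $h^2$ we get $x\act\R_2=2\chi(x)\omega$, and so $x\act\pi\R_2=2\chi(x)\omega$. Thus $\h\act\wedge^2\g_0$ contains the non-zero invariant $\omega$. This is impossible in a completely reducible $\h$-module.
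\end{proof}

Part (b) also shows that theorem \ref{thmA} does not extend from contractions to all homogeneous QUEAs.

\section{Examples: $\kappa$-Poincar\'e in every dimension}
\label{secEx}

In this section $\K=\mathbb C$.

\subsection{Dimensions $n\geq3$}

The symmetric decomposition $\mf{so}(n+1)=\mf{so}(n)\oplus\p$ contracts to $\mf{iso}(n)$, with generators $M_{\mu\nu}\in\h$ and $P_\mu\in\p$. The $\kappa$-Poincar\'e algebra \cite{LNRT,LR,MR} can be presented on the undeformed algebra $\U(\mf{iso}(n))[[1/\kappa]]$. For any metric and any deformation vector $\tau$, the coproduct is \cite{BP}
\begin{align*}
\Delta P_\mu&=P_\mu\otimes\Pi+1\otimes P_\mu-\frac{\tau_\mu}{\kappa}P^\alpha\Pi^{-1}\otimes P_\alpha-\frac{\tau_\mu}{2\kappa^2}C_\tau\Pi^{-1}\otimes P_\tau,\\
\Delta M_{\mu\nu}&=\Delta_0M_{\mu\nu}+\frac1\kappa P^\alpha\Pi^{-1}\otimes(\tau_\nu M_{\alpha\mu}-\tau_\mu M_{\alpha\nu})
-\frac1{2\kappa^2}C_\tau\Pi^{-1}\otimes(\tau_\mu M_{\tau\nu}-\tau_\nu M_{\tau\mu}).
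\end{align*}
Here $P_\tau=\tau^\alpha P_\alpha$, $M_{\tau\nu}=\tau^\alpha M_{\alpha\nu}$, and
\[
\Pi=\frac{P_\tau}{\kappa}+\sqrt{1+\tau^2P^2/\kappa^2},\qquad C_\tau=\frac{2P^2}{1+\sqrt{1+\tau^2P^2/\kappa^2}} .
\]
Each power of $1/\kappa$ comes with exactly one extra momentum, so this QUEA is homogeneous. For $n\geq3$ the algebra $\mf{so}(n)$ is semisimple. By theorem \ref{thmB}(a), $\kappa$-Poincar\'e is then a cochain twist of $\U(\mf{iso}(n))[[1/\kappa]]$, for every $\tau$. We do not need to realize it as a contraction. The same theorem gives a triangular quasi-Hopf structure on every other QUEA of $\mf{iso}(n)$.

\subsection{Dimension $2$}

Here $\h=\mathbb CN$ is abelian and $\p$ is spanned by $E$ and $P$. The relations are
\[ [E,P]=0,\qquad[N,E]=P,\qquad[N,P]=\kappa\sinh(E/\kappa). \]
The element $E$ is primitive, and $\Delta X=X\otimes e^{E/2\kappa}+e^{-E/2\kappa}\otimes X$ for $X=N,P$. These generators define a homogeneous lift with $\beta_1=0$, $\xi(E)=0$ and
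\[ \xi_1(X)=\tfrac12X\wedge E,\qquad\xi_2(X)=\tfrac18(X\otimes E^2+E^2\otimes X). \]
The lift is thus adapted, with $\delta=d(N\wedge P)$ and $\pi\xi_2=0$. By proposition \ref{twoorders}, two-dimensional $\kappa$-Poincar\'e is also a cochain twist of the undeformed envelope.

This is consistent with \cite{BLP}, where the isomorphism $\phi$ of definition \ref{deftwist} is fixed in advance. Lemma \ref{step}(b) corrects $\phi$ at each order.

\subsection{Other subalgebras}

If $\h$ is a parabolic subalgebra of a semisimple $\g$, the weights of $\wedge^2(\g/\h)$ are sums of two negative roots. There are no invariants, and every $\kappa$-contraction is a cochain twist.

Consider next $\U_h(\mf{sl}(2))$, with $H$ primitive and
\[
[H,X_\pm]=\pm2X_\pm,\quad[X_+,X_-]=\frac{\sinh hH}{h},\quad\Delta X_\pm=X_\pm\otimes e^{hH/2}+e^{-hH/2}\otimes X_\pm .
\]
Its cobracket is $d(X_+\wedge X_-)$. Identify it with $\U(\mf{sl}(2))[[h]]$ by ordered monomials. It is contractible both for $\h=0$ and for $\h=\mathbb CH$, since in these formulae a term of order $h^n$ raises the degree by at most $n$. For $\h=0$ the algebra $\g_0$ is abelian and $\delta_\kappa=\delta\neq0$, so the conditions of theorem \ref{thmA} can fail. For the symmetric decomposition with $\h=\mathbb CH$ they hold. But there $r^{(2)}\neq0$, so by proposition \ref{contractibletwist} no twist from $\U(\mf{sl}(2))[[h]]$ has a limit.

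\section{Conclusion and outlook}

For a $\kappa$-contraction of a QUEA of a semisimple Lie algebra, the existence of a cochain twist is decided at first order in $1/\kappa$, and in the symmetric case there is no condition at all. The centre of $\h$ matters only if one asks for the twist to be a limit, or if one admits deformations that are not contractions.

Once $Q$ is chosen, lemma \ref{step} computes the twist of a $\kappa$-contraction recursively, with no cohomological equation to solve beyond second order. We have not obtained a closed formula, and our results concern formal power series only. It would be useful to know whether the series for $\kappa$-Poincar\'e can be summed on tensor products of unitary representations, as applications to identical particles would require.

\appendix
\section{Proof of proposition \ref{vanishing}}

We use the Hochschild-Serre theorem \cite{HS} for the ideal $\p\subset\g_0$ with semisimple quotient $\h$. For a finite-dimensional module $M$ it states that
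\[ H^k(\g_0,M)\cong\bigoplus_{i+l=k}H^i(\h,\K)\otimes H^l(\p,M)^\h . \]
For $k\leq2$ only $i=0$ contributes. So every class is represented by an $\h$-equivariant cocycle $f:\wedge^k\p\to M$, extended by zero.

The kernel $\mf s$ of the action of $\h$ on $\p$ is an ideal of $\g$, hence a semisimple direct summand, say $\g_0=\mf s\oplus\g_0'$. An equivariant $f$ takes values in $M^{\mf s}$, and we have $\g_0^{\mf s}=\g_0'$ and $(\wedge^2\g_0)^{\mf s}=\wedge^2\g_0'$. We may therefore assume $\mf s=0$. Then $\h\subseteq\mf{so}(\p)$, and $[\p,\p]=\h$ because the orthogonal complement of $[\p,\p]$ in $\h$ is $\mf s$.

Below, brackets are those of $\g$, while $\act$ is the action of $\g_0$. Let $(H_\alpha)$, $(H^\alpha)$ and $(e_i)$, $(e^i)$ be dual bases of $\h$ and of $\p$ for the Killing form $(\,,)$ of $\g$. Repeated indices are summed, and $C=H_\alpha H^\alpha\in\U\h$. The Casimir of $\g$ acts as 1 on $\g$, so $[e_i,[e^i,H]]=(1-C)H$ for $H\in\h$. We also use the following elementary fact.
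\begin{itemize}
\item[$(*)$] A trilinear form that is symmetric in one pair of arguments and skew in another pair is zero.
\end{itemize}

The eigenvalues in the first lemma go back to Kostant and Panyushev \cite{Kostant,Panyushev}. The second lemma concerns the weak curvature tensors of holonomy theory, which were computed case by case by Galaev \cite{Galaev}. We give direct proofs.

\begin{lemma}\label{casimir}
The element $C$ acts as $\frac12$ on $\p$, and as $1$ on the kernel $\mf k$ of the bracket $\wedge^2\p\to\h$. Consequently $\p^\h=0$, $(\wedge^2\p)^\h=0$, and every $\h$-equivariant map $\p\to\mf{so}(\p)$ takes values in $\h$.
\end{lemma}

\begin{proof}
For $x,y\in\p$ we have $(Cx,y)=\tr_\h(\ad x\ad y)=\tr_\p(\ad y\ad x)$. This expression is symmetric in $x$ and $y$, so the two traces add up to $(x,y)$. Hence $C=\frac12$ on $\p$. For $u,v\in\p$ it follows, using the Jacobi identity, that
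\[
\bigl((C-1)(x\wedge y),u\otimes v\bigr)=2([x,u],[y,v])-2([x,v],[y,u])=2([x,y],[u,v]).
\]
So $C=1$ on $\mf k$. Thus $(\wedge^2\p)^\h$ embeds in the centre of $\h$, which is zero. Under $\mf{so}(\p)\cong(\wedge^2\p)^*$, the subalgebra $\h$ is the annihilator of $\mf k$, so $\mf{so}(\p)/\h\cong\mf k^*$. The eigenvalues of $C$ rule out a non-zero equivariant map $\p\to\mf k^*$.
\end{proof}

\begin{lemma}\label{bianchi}
Let $R:\p\times\p\to\h$ be bilinear and $\h$-equivariant. Suppose that the sum of $(R(a,u),[y,v])$ over cyclic permutations of $(u,y,v)$ vanishes. Then $R(a,x)=[Ta,x]$ for some $T\in\End_\h(\p)$.
\end{lemma}

\begin{proof}
Fix $a\in\p$ and let $P=R(a,\cdot)\in\Hom(\p,\h)$. By equivariance, $C$ acts on $P$ as $\frac12$. On the other hand,
\[ (C\cdot P)(x)=C(Px)-2[H_\alpha,P[H^\alpha,x]]+P(Cx). \]
Since $Cx=\frac12x$ and $H_\alpha\otimes[H^\alpha,x]=[x,e_i]\otimes e^i$, we obtain
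\begin{equation}\label{CP}
C(Px)=2[[x,e_i],Pe^i]=2[x,w]-2W,
\end{equation}
where $w=[e_i,Pe^i]$ and $W=[e_i,[x,Pe^i]]$. For $H\in\h$, apply the cyclic identity to $(e^i,[H,e_i],x)$ and sum over $i$:
\[
(Pe^i,[[H,e_i],x])+(P[H,e_i],[x,e^i])+(Px,[e^i,[H,e_i]])=0 .
\]
The first term is $(W,H)$. So is the second, because $[H,e_i]\otimes e^i=-e_i\otimes[H,e^i]$. The third is $-(Px,(1-C)H)$. Hence $2W=(1-C)(Px)$, and (\ref{CP}) becomes $Px=2[x,w]$. The map $T:a\mapsto-2w$ is linear and equivariant.
\end{proof}

\begin{proof}[Proof of proposition \ref{vanishing}(a)]
Let $f:\p\to\wedge^2\g_0$ be equivariant, with $y\act f(x)=x\act f(y)$ for $x,y\in\p$. Its components of degrees $-1$, $1$ and $0$ can be treated separately. For $\Gamma:\p\to\h$, put $r_\Gamma=\Gamma(e_i)\wedge e^i$. Every element of $\h\wedge\p$ has this form, and
\begin{equation}\label{rGamma}
(y\act r_\Gamma,u\otimes v)=(\Gamma(u)y,v)-(\Gamma(v)y,u)\qquad(y,u,v\in\p).
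\end{equation}

\emph{Degree $-1$.} Here $f$ takes values in $\wedge^2\h$. For $\varphi\in\h^*$, extended by zero on $\p$, let $\Gamma(x)=(\id\otimes\varphi)f(x)$. The cocycle condition gives $\Gamma(x)y=\Gamma(y)x$. Applying $(*)$ to $(\Gamma(x)y,z)$ gives $\Gamma=0$. Hence $f=0$.

\emph{Degree $1$.} Here $f$ takes values in $\wedge^2\p$. The right side of (\ref{rGamma}) defines an equivariant linear map $\Hom(\p,\mf{so}(\p))\to\Hom(\p,\wedge^2\p)$. It is injective by $(*)$, hence bijective by a count of dimensions. So $f$ is the image of an equivariant $\Gamma$, which takes values in $\h$ by lemma \ref{casimir}. Then $r_\Gamma$ is $\h$-invariant and $f=dr_\Gamma$.

\emph{Degree $0$.} Write $f(x)=r_{R(x,\cdot)}$ with $R:\p\times\p\to\h$ equivariant, and put $R_{xuyv}=(R(x,u),[y,v])$. By (\ref{rGamma}), the cocycle condition is
\begin{equation}\label{E}
R_{xuyv}-R_{xvyu}-R_{yuxv}+R_{yvxu}=0 .
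\end{equation}
Exchanging $x\leftrightarrow u$ and $y\leftrightarrow v$ shows that the transpose $(x,u)\mapsto R(u,x)$ also satisfies (\ref{E}). So we may assume that $R$ is either skew or symmetric.

Let $R$ be skew. Then $R_{xuyv}+R_{yvxu}$ is skew in $x,u$, and is symmetric in $u,v$ by (\ref{E}). It vanishes by $(*)$. The bilinear form on $\wedge^2\p$ defined by $R_{xuyv}$ is therefore skew, and factors through the bracket in both arguments. It descends to an invariant skew form on $\h$. Since $\h$ is semisimple this form is zero, and $R=0$.

Let $R$ be symmetric. Sum (\ref{E}) over cyclic permutations of $(u,y,v)$. The last two terms cancel, and each of the first two gives the cyclic sum of $R_{xuyv}$. By lemma \ref{bianchi}, $R(x,u)=[Tx,u]$. Pairing $[Tx,u]=[Tu,x]$ with $H\in\h$ gives $[H,(T+T^*)x]=0$, where $T^*$ is the adjoint of $T$. As $\p^\h=0$, the map $T$ is skew. As $(\wedge^2\p)^\h=0$, it is zero.
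\end{proof}

\begin{proof}[Proof of proposition \ref{vanishing}(b)]
Let $f:\wedge^2\p\to\g_0$ be an equivariant cocycle. Sending $\Gamma$ to $(x,y)\mapsto\Gamma(x)y-\Gamma(y)x$ defines an equivariant map $\Hom(\p,\mf{so}(\p))\to\Hom(\wedge^2\p,\p)$, which is bijective by $(*)$ and a count of dimensions. By lemma \ref{casimir}, the $\p$-valued part of $f$ is therefore $d\Gamma$ for an equivariant $\Gamma:\p\to\h$, extended by zero on $\h$. The cocycle condition says that the $\h$-valued part lies in $\mathcal K$.

For $\Omega\in\mathcal K$, the form $(\Omega(x,u),[y,v])$ is skew in each pair of arguments, and its cyclic sum over the first three vanishes. As for any curvature tensor, it is then symmetric under exchange of the two pairs. So its cyclic sum over the last three arguments vanishes too, and lemma \ref{bianchi} applies.
\end{proof}

\end{document}
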